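\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assK}{Assumption K}
\newtheorem*{assR}{Assumption R}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\W{{\mathcal W}}
\def\B{{\mathcal B}}
\newcommand{\ent}{\textup{H}}
\newcommand{\hel}{\textup{Hel}}
\newcommand{\TV}{\textup{TV}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Sharp chaos for conditional McKean--Vlasov equations]{The sharp rate of propagation of chaos for conditional McKean--Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

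\begin{abstract}
We determine how fast the Nadaraya--Watson particle system approaches a McKean--Vlasov equation whose drift contains conditional expectations. With $n$ particles, a kernel of variance $h$ and a cutoff $\varepsilon$, the total variation error for $k$ trajectories is at most $C\sqrt k\,h+Ck(\varepsilon+n^{-1}h^{-d/2})^r$ for every $r<1$. An example shows that each term is necessary and that $r=1$ is false. For fixed $k$ the optimal rate is therefore $n^{-2/(d+2)+o(1)}$. This replaces the logarithmic rate of Arnese, under weaker assumptions, and is faster than any rate that Pinsker's inequality can give. The proof combines a cavity expansion of the likelihood ratio with a maximal inequality along trajectories.
\end{abstract}
\maketitle

\section{Introduction}
Let $X_t=(X_t^j)_{j=1}^m$, with blocks $X^j_t\in\R^d$, solve the conditional McKean--Vlasov equation
\begin{equation}\label{eq:MKV}
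dX_t=\sum_{j=1}^m\E\big[b_j(X_t)\,\big|\,X^j_t\big]\,dt+V(X_t)\,dt+\sqrt2\sigma\,dW_t,\qquad \text{Law}(X_0)=\mu_0,
\end{equation}
where $b_j,V:\R^{dm}\to\R^{dm}$ and $\sigma>0$. To simulate it, one estimates the conditional expectations by kernel regression. Let $K$ be a probability density on $\R^d$ and $K_h(z)=h^{-d/2}K(z/\sqrt h)$. For a measure $\nu$ on $\R^{dm}$ and $x\in\R^d$, set
\[
N^j_\nu(x)=\int b_j(x,y^{-j})K_h(x-y^j)\,d\nu(y),\quad D^j_\nu(x)=\int K_h(x-y^j)\,d\nu(y),\quad
\hat b_j(x,\nu)=\frac{N^j_\nu(x)}{D^j_\nu(x)\vee\varepsilon}.
\]
Here $y^{-j}$ collects the blocks other than the $j$-th, $\varepsilon\ge0$, and $0/0=0$. The Nadaraya--Watson particle system is
\begin{equation}\label{eq:particles}
dX^\ell_t=\sum_{j=1}^m\hat b_j(X^{\ell,j}_t,L_t)\,dt+V(X^\ell_t)\,dt+\sqrt2\sigma\,dW^\ell_t,\qquad L_t=\frac1n\sum_{\ell=1}^n\delta_{X^\ell_t},
\end{equation}
with independent Brownian motions and initial law $\mu_0^{\otimes n}$.

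Write $\mu[T]$ and $\pi[T]$ for the laws of \eqref{eq:MKV} and \eqref{eq:particles} on paths up to time $T$, and $\pi^k[T]$ for the law of the first $k$ particles. Arnese \cite[Theorem 1.1]{Arnese} proved, for bounded smooth coefficients, a regular initial density and every $r<1$, that
\begin{equation}\label{eq:old}
\|\pi^k[T]-\mu^{\otimes k}[T]\|_\TV\le C\sqrt k\Big(\frac{e^{C/(h^d\varepsilon^2)}}{\varepsilon\sqrt{nh^d}}+h+\varepsilon^{r/2}\Big).
\end{equation}
The best choice of $h$ and $\varepsilon$ in this bound gives $\sqrt k(\log n)^{-r/(dr+4)}$. The purpose of this paper is to find the true order of the error.

\subsection{Main result}
We normalize total variation as the $L^1$ distance and write $\ent$ for relative entropy. Throughout, $h\in(0,1]$ and
\[
\kappa=\varepsilon+\frac1{nh^{d/2}}.
\]
Where the density of a block falls below $\kappa$, either the cutoff is active or a particle has almost no neighbours.

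\begin{theorem}\label{th:main}
Assume that
\begin{enumerate}
\item the functions $b_j$ are bounded and Lipschitz, and $V$ is Lipschitz;
\item $\mu_0$ has finite Fisher information and finite moments of all orders (Assumption R);
\item $K$ is bounded, centered, and has a finite fourth moment (Assumption K).
\end{enumerate}
Then \eqref{eq:MKV} and \eqref{eq:particles} are weakly well posed. For every $T>0$ and $r\in(0,1)$ there is a constant $C$, depending only on $T,r,b,V,\mu_0,K,\sigma,d,m$, such that for all $1\le k\le n$, $h\in(0,1]$ and $\varepsilon\ge0$,
\begin{align}
\|\pi^k[T]-\mu^{\otimes k}[T]\|_\TV&\le C\big(\sqrt k\,h+k\kappa^r\big),\label{eq:mainTV}\\
\ent\big(\pi^k[T]\,\|\,\mu^{\otimes k}[T]\big)&\le Ck\big(h^2+\kappa^r\big).\label{eq:mainH}
\end{align}
\end{theorem}

Pinsker's inequality turns \eqref{eq:mainH} into a bound with the term $\sqrt{k\kappa^r}$. The main point of \eqref{eq:mainTV} is that this term can be squared. Both estimates are sharp, already within the class considered in \cite{Arnese}.

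\begin{theorem}\label{th:lower}
Let $d\ge1$, $m=3$ and $T>0$. Let $K$ be bounded and even, with $K(0)>0$ and $\int e^{|z|}K(z)\,dz<\infty$. There are $b,V,\mu_0$ satisfying the assumptions of Theorem \ref{th:main}, and a constant $c>0$, such that for all $1\le k\le n$, $h\in(0,1]$ and $\varepsilon\ge0$,
\begin{align*}
\|\pi^k[T]-\mu^{\otimes k}[T]\|_\TV&\ge c\min\big\{1,\ \sqrt k\,h+k\kappa\log(e+1/\kappa)\big\},\\
\ent\big(\pi^1[T]\,\|\,\mu[T]\big)&\ge c\min\{1,\ h^2+\kappa\}.
\end{align*}
When $K$ satisfies the kernel assumption of \cite{Arnese}, the example satisfies all the assumptions of that paper.
\end{theorem}

In particular \eqref{eq:mainTV} fails for $r=1$. Balancing $\sqrt k\,h$ against $k/(nh^{d/2})$, and using $\kappa\ge1/n$, gives the optimal rate.

\begin{corollary}\label{cor:rate}
Let $k\le n^{4/(d+4)}$, $h=(\sqrt k/n)^{2/(d+2)}$ and $0\le\varepsilon\le1/(nh^{d/2})$. Under the assumptions of Theorem \ref{th:main}, for every $\eta>0$,
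\[
\|\pi^k[T]-\mu^{\otimes k}[T]\|_\TV\le C_\eta\,n^\eta\Big(\frac{k^{(d+4)/4}}{n}\Big)^{\frac2{d+2}}.
\]
In the example of Theorem \ref{th:lower}, the reverse inequality holds with $C_\eta n^\eta$ replaced by a positive constant, for every choice of $h\in(0,1]$ and $\varepsilon\ge0$.
\end{corollary}

Thus a fixed number of trajectories converges at rate $n^{-2/(d+2)+o(1)}$, and chaos extends to $n^{4/(d+4)-o(1)}$ trajectories. By the second bound in Theorem \ref{th:lower}, Pinsker's inequality cannot give more than the nonparametric rate $n^{-2/(d+4)}$, however well the entropy of the marginals is estimated.

\begin{remark}\label{rk:rough}
Suppose that the $b_j$ are only bounded and Borel, and that finite Fisher information is weakened to $\int\mu_0\log\mu_0<\infty$. The same proof then gives the bounds $C(\sqrt{kh}+k\kappa^r)$ in \eqref{eq:mainTV} and $Ck(h+\kappa^r)$ in \eqref{eq:mainH}.
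\end{remark}

\subsection{Applications}
The projected Langevin dynamics of \cite{CLP} for entropic optimal transport has $m=2$, and its $j$-th block has drift
\[
\E[\nabla_jc(X_t)\mid X^j_t]-\nabla_jc(X_t)-\sigma^2\nabla U_j(X^j_t).
\]
Theorem \ref{th:main} applies when $\nabla c$ is bounded and Lipschitz and the $\nabla U_j$ are Lipschitz. This includes Gaussian marginals $e^{-U_j}$, which the boundedness of $V$ in \cite{Arnese} excludes.

The theorem also covers the local equation on regular trees \cite{LZ} and the adaptive biasing force process \cite{JLR} on the whole space, provided the forces are Lipschitz and the conditioned force is bounded. With scalar blocks the rate is $n^{-2/3+o(1)}$, whatever the number of blocks.

\subsection{Related Literature}
Moderately interacting systems go back to Oelschl\"ager \cite{Oel}; see also \cite{JM}. For conditional expectations, logarithmic rates were obtained in \cite{JLR} on the torus and in \cite{Arnese} on the whole space. The paper \cite{FJWZ} treats a related discrete scheme for local stochastic volatility.

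Polynomial rates are known for other moderate interactions, through mild formulations \cite{ORT} or through the entropy method of \cite{JW}, as in \cite{CHH}. The closest result of this kind is due to Belomestny and Morozova \cite{BM}. For a density-dependent drift estimated by histograms, they bound the global entropy and deduce the total variation rate $\sqrt k\,n^{-1/(d+2)}$, up to logarithms. Their later paper \cite{BM2} treats the approximation of radial equilibria. Estimate \eqref{eq:mainH} is of this global type.

For interactions of fixed range, Lacker \cite{Lacker} showed that marginals converge at rate $k/n$, the square of the rate given by global entropy. Arnese and Lacker \cite{AL} extended this to smooth nonlinear functions of the empirical measure. Estimate \eqref{eq:mainTV} is an analogue in which $n$ is replaced by the number of neighbours. Those papers work with the entropy of the marginals, which here is too large. Like \cite{AL}, we expand the interaction to first order. We also compare with a system from which the observed particles have been removed. This is the idea of the cavity method (see \cite{FKLLS} for a dynamical use), and a Girsanov transformation of this kind appears in \cite{JTT}.

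\subsection{Bias-Variance Trade-off}
Following \cite{Oel,Arnese}, we pass through an intermediate problem:
\begin{equation}\label{eq:intermediate}
dX_t=\sum_{j=1}^ma_j(t,X^j_t)\,dt+V(X_t)\,dt+\sqrt2\sigma\,dW_t,\qquad a_j(t,x)=\frac{N^j_{\rho_t}(x)}{D^j_{\rho_t}(x)\vee\frac12\rho^j_t(x)}.
\end{equation}
Here $\rho$ is the law of the solution, $\rho_0=\mu_0$, and $\rho^j_t$ is the density of $X^j_t$. This problem does not involve $\varepsilon$. Its cutoff $\frac12\rho^j_t$ makes the flux Lipschitz in $L^1$, uniformly in $h$ and for any kernel. The bias, which is the distance from $\rho^{\otimes k}$ to $\mu^{\otimes k}$, has order $\sqrt k\,h$.

The variance term is the distance from $\pi^k$ to $\rho^{\otimes k}$. At a point of density $p$, the error of the estimator has size $1\wedge\sqrt{\kappa/p}$, but its mean should only have size $1\wedge(\kappa/p)$. The cavity expansion shows that, to first order, the observed particles feel only this mean. Its $L^1$ norm is about $\kappa$, while its $L^2$ norm is about $\sqrt\kappa$ because of the tails. This explains why entropy misses the rate. We therefore close all Gronwall arguments in $L^1$, and pass to a norm on trajectories only once, by a maximal inequality.

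\subsection{Regularity}
The variance bound uses no smoothness of $b$, $\mu_0$ or $K$. For the bias we measure the effect of mollification in Hellinger distance. This requires two derivatives of $\sqrt{\mu_t}$ in $L^2$, which follow from the dissipation of Fisher information. We adapt the first bootstrap step of \cite{Arnese}; the third derivatives and the R\'enyi condition used there are not needed.

\subsection{The assumptions R and K}
\begin{assR}
The law $\mu_0$ has finite moments of all orders and a density with $I(\mu_0)<\infty$, where $I(u)=4\int|\nabla\sqrt u|^2$.
\end{assR}
\begin{assK}
The kernel $K$ is a bounded Borel probability density with $\int zK(z)\,dz=0$ and $\int|z|^4K(z)\,dz<\infty$.
\end{assK}
Both are implied by the assumptions of the same names in \cite{Arnese}. We do not treat unbounded $b$, degenerate noise or infinite time horizons. We also do not identify the factor $\kappa^{-o(1)}$ that separates the upper and lower bounds.

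\subsection{Outline}
Section \ref{sec:variance} bounds the variance. Section \ref{sec:bias} bounds the bias and proves Theorem \ref{th:main}, using a regularity estimate from Section \ref{sec:regularity}. Section \ref{sec:lower} proves Theorem \ref{th:lower}. Appendix \ref{app} contains a gradient estimate and the proof of well-posedness.

\section{Particle System to Intermediate Problem}\label{sec:variance}
We fix $T$ and $r$ and drop $[T]$ from the notation. Constants never depend on $n,k,h,\varepsilon$. Let $\beta>0$ bound all the $|b_j|$, and write $\|\nu\|$ for the total variation norm of a measure. Well-posedness is proved in Lemma \ref{lm:wellposed}. Define
\[
\B^j_t=\big\{x: D^j_{\rho_t}(x)\le\tfrac12\rho^j_t(x)\big\},\qquad \bb_t=\sum_j\rho^j_t(\B^j_t),\qquad \bb=\int_0^T\bb_t\,dt,\qquad\theta=\kappa^r+\bb.
\]
Outside $\B^j_t$ we have $a_j=N^j_{\rho_t}/D^j_{\rho_t}$.

\begin{proposition}[Variance Bound]\label{pr:variance}
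Let the $b_j$ be bounded and Borel, $V$ Lipschitz and $K$ bounded, and let $\mu_0$ have a density and moments of all orders. Then
\[
\ent(\pi\,\|\,\rho^{\otimes n})\le Cn\theta,\qquad\|\pi^k-\rho^{\otimes k}\|_\TV\le C\big(k\theta^r+\sqrt{k\bb}\big).
\]
\end{proposition}

\subsection{Preliminaries}
By Girsanov's theorem, if two diffusions have the same initial law and their drifts differ by a bounded process $\gamma$, their relative entropy is $\frac1{4\sigma^2}\E\int|\gamma|^2dt$, computed under the first law.

The Hellinger distance $\hel^2(\alpha,\alpha')=\int(\sqrt{d\alpha}-\sqrt{d\alpha'})^2$ is jointly convex, satisfies the data processing inequality, and obeys $\hel^2\le\ent$. For bounded $F$,
\begin{equation}\label{eq:hel}
\begin{aligned}
|\E_\alpha F-\E_{\alpha'}F|&\le\hel(\alpha,\alpha')\big(2\E_\alpha F^2+2\E_{\alpha'}F^2\big)^{1/2},\\
\E_\alpha|F|&\le2\E_{\alpha'}|F|+2\|F\|_\infty\hel^2(\alpha,\alpha').
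\end{aligned}
\end{equation}

We use three further elementary facts. If $|N|\le\beta D$ and $|N'|\le\beta D'$, then
\begin{equation}\label{eq:quotient}
D\,|N/D-N'/D'|\le|N-N'|+\beta|D-D'|.
\end{equation}
All our drifts have linear growth, so the moments of a single trajectory are bounded uniformly in $n,h,\varepsilon$. H\"older's inequality then gives, for $\lambda>0$ and any $r\in(0,1)$,
\begin{equation}\label{eq:tail}
\int\lambda\wedge\rho^j_t\,dx\le\lambda^r\int(\rho^j_t)^{1-r}dx\le C\lambda^r.
\end{equation}
Finally, for bounded $e,g\ge0$,
\begin{equation}\label{eq:gronwall}
e(t)\le g(t)+C\int_0^t\frac{e(s)}{\sqrt{t-s}}\,ds\ \text{ on }[0,T]\quad\Longrightarrow\quad\int_0^Te\le C'\int_0^Tg.
\end{equation}
To see this, integrate against $\exp(-\lambda t)$ with $\lambda$ large.

Let $f_t(y)=V(y)+\sum_ja_j(t,y^j)$, and let $P_{s,t}$ be the transition kernel of the linear SDE with drift $f$. The next lemma is proved in Appendix \ref{app}.

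\begin{lemma}\label{lm:linear}
There are kernels $\Gamma_{s,t}(y,dz)=\xi_{s,t}(y,z)P_{s,t}(y,dz)$, with $\xi\ge1$ and $\int\xi_{s,t}(y,z)^qP_{s,t}(y,dz)\le C_q$ for every $q$, such that the following holds. For bounded Borel $\varphi$, the function $\varphi_s=P_{s,t}\varphi$ satisfies
\[
|\nabla\varphi_s|\le(t-s)^{-1/2}\,\Gamma_{s,t}|\varphi|,\qquad\text{and}\qquad|\nabla\varphi_s|^2\le(t-s)^{-1}\varphi_s\,\Gamma_{s,t}\varphi\quad\text{if }\varphi\ge0.
\]
If $dX_s=(f_s(X_s)+\gamma_s)\,ds+\sqrt2\sigma\,dW_s$ with $\gamma$ bounded and adapted, then on $[0,t]$
\[
d\varphi_s(X_s)=\nabla\varphi_s(X_s)\cdot\big(\gamma_s\,ds+\sqrt2\sigma\,dW_s\big).
\]
The same holds for any drift $f$ such that $f-V$ is bounded and Borel, with constants depending on $f$ only through $V$ and $\|f-V\|_\infty$.
\end{lemma}

\subsection{The error of the estimator}
Let $\Phi(u)=u^2/(1+u)$. This function is increasing, and satisfies $\Phi(u)\le u\wedge u^2$ and $\Phi(u_1+u_2+u_3)\le9\sum_i\Phi(u_i)$.

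\begin{lemma}\label{lm:algebra}
Let $|N|\le\beta D$ and $|N_0|\le\beta D_0$ with $D_0>0$. Put $\hat b=N/(D\vee\varepsilon)$, $a=N_0/D_0$ and $U=|N-N_0|+|D-D_0|$. Then
\[
|\hat b-a|^2+\Big(1\wedge\frac\kappa D\Big)+\Big|\hat b-a-\frac{(N-N_0)-a(D-D_0)}{D_0}\Big|\le C\Big(\Phi\Big(\frac U{D_0}\Big)+\frac\kappa{D_0}\Big).
\]
\end{lemma}
\begin{proof}
Let $u=U/D_0$. The left side is always at most $C(1+u)$, which suffices if $u\ge1/2$ or $D_0\le2\kappa$. Otherwise $D\ge D_0/2>\varepsilon$, so
\[
\hat b-a=\frac{D_0}D\cdot\frac{(N-N_0)-a(D-D_0)}{D_0},\qquad\Big|\frac{D_0}D-1\Big|\le2u.
\]
The left side is then at most $Cu^2+2\kappa/D_0$.
\end{proof}

Particle $\ell$ has drift $f_t(X^\ell_t)+\gamma^\ell_t$, where
\[
\gamma^\ell_t=\sum_j\big(\hat b_j(X^{\ell,j}_t,L_t)-a_j(t,X^{\ell,j}_t)\big).
\]
We record the mean and the mean square of this error as measures on $\R^{dm}$:
\[
J_t(dy)=\E_\pi[\gamma^1_t;\,X^1_t\in dy],\qquad\Theta_t(dy)=\E_\pi[|\gamma^1_t|^2;\,X^1_t\in dy].
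\]
Both $\Theta_t$ and the variation measure $|J_t|$ are bounded by a multiple of the law of $X^1_t$. For a family $\nu=(\nu_s)$ of positive measures, define the following functions on $\R^d$:
\[
\W^j_t[\nu]=\int_0^t(t-s)^{-1/2}D^j_{\nu_s\Gamma_{s,t}}\,ds,\qquad w^j_t[\nu]=1\wedge\frac{\kappa+\W^j_t[\nu]}{\rho^j_t}.
\]
The kernel $\Gamma$ has bounded mass, so \eqref{eq:tail} gives
\begin{equation}\label{eq:wL1}
\int w^j_t[\nu]\,d\rho^j_t\le C\kappa^r+C\int_0^t(t-s)^{-1/2}\|\nu_s\|\,ds.
\end{equation}
Finally, set
\[
\mathcal E_j(t,x,\nu)=|\hat b_j(x,\nu)-a_j(t,x)|^2+\big(1\wedge\kappa/D^j_\nu(x)\big).
\]
The next lemma evaluates the estimator at a deterministic point. It allows a perturbation $\chi$ of the sample, which will later account for the observed particles.

\begin{lemma}\label{lm:local}
Fix $t$, $j$ and $x\notin\B^j_t$, and let $D_0=D^j_{\rho_t}(x)$. Let $\Lambda$ be a random probability measure with
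\[
\Lambda-\rho_t=\lambda(L_t-\rho_t)+\chi,\qquad|N^j_\chi(x)|+|D^j_\chi(x)|\le C\kappa+\Upsilon,
\]
where $\lambda\in[0,1]$ and $\Upsilon\ge0$ are deterministic. Then, with $v=1\wedge(\Upsilon/D_0)$,
\[
\E\,\mathcal E_j(t,x,\Lambda)\le C\big(w^j_t[\Theta](x)+v^2\big),\qquad\big|\E\,\hat b_j(x,\Lambda)-a_j(t,x)\big|\le C\big(w^j_t[\Theta+|J|](x)+v\big).
\]
\end{lemma}
\begin{proof}
The left sides are bounded and $\rho^j_t(x)\le2D_0$. We may therefore assume $D_0\ge C_0\kappa$ for a large constant $C_0$.

Consider $\varphi(y)=K_h(x-y^j)\phi(y)$, where $\phi$ is either $1$ or a coordinate of $b_j(x,y^{-j})/\beta$ increased by $2$. Thus $1\le\phi\le3$. The quantities $D^j_\nu(x)$ and $N^j_\nu(x)$ are fixed linear combinations of the integrals $\langle\nu,\varphi\rangle$. Let
\[
\varphi_s=P_{s,t}\varphi,\qquad Y_s=\langle L_s,\varphi_s\rangle,\qquad y_0=\langle\rho_t,\varphi\rangle=\E Y_0\in[D_0,3D_0].
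\]
By Lemma \ref{lm:linear},
\begin{gather*}
Y_s-y_0=M_s+\int_0^s\frac1n\sum_\ell\gamma^\ell_u\cdot\nabla\varphi_u(X^\ell_u)\,du,\\
M_s=Y_0-y_0+\frac{\sqrt2\sigma}n\sum_\ell\int_0^s\nabla\varphi_u(X^\ell_u)\cdot dW^\ell_u.
\end{gather*}
Taking expectations gives
\begin{equation}\label{eq:mean}
|\E Y_t-y_0|=\Big|\int_0^t\langle J_s,\nabla\varphi_s\rangle\,ds\Big|\le C\,\W^j_t[|J|](x).
\end{equation}

For the fluctuations, let $Q=\sup_{s\le t}|Y_s-y_0|$ and $F=Q^2/(y_0+Q)$. Note that $Q\le y_0+2F$. Apply It\^o's formula to $\varphi_s(X^1_s)^2$, and use Young's inequality on the term containing the bounded process $\gamma^1$. This gives
\[
\E\varphi_0(X^1_0)^2+\sigma^2\,\E\int_0^t|\nabla\varphi_s(X^1_s)|^2ds\le C\sup_{s\le t}\E\varphi_s(X^1_s)^2\le C\|\varphi\|_\infty\sup_{s\le t}\E Y_s.
\]
Since $\|\varphi\|_\infty/n\le C\kappa$, Doob's inequality yields $\E\sup_sM_s^2\le C\kappa(y_0+\E F)$.

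By Lemma \ref{lm:linear} and Cauchy--Schwarz, the drift of $Y_s$ is at most $\sqrt{Y_s}\,\zeta_s$ in absolute value, where
\[
\zeta_s^2=\frac1{(t-s)\,n}\sum_\ell|\gamma^\ell_s|^2\,\Gamma_{s,t}\varphi(X^\ell_s).
\]
The integral $\Omega=\int_0^t\zeta_s\,ds$ satisfies
\[
\E\Omega^2\le C\int_0^t(t-s)^{1/2}\,\E\zeta_s^2\,ds\le C\,\W^j_t[\Theta](x).
\]
Now $Q\le\sup|M|+\sqrt{y_0+Q}\,\Omega$, so $\sqrt F\le\sup|M|/\sqrt{y_0}+\Omega$. Hence
\[
\E F\le C\kappa+C(\kappa/y_0)\,\E F+C\,\W^j_t[\Theta](x).
\]
For $C_0$ large, the middle term can be absorbed. Let $U=|N^j_{L_t-\rho_t}(x)|+|D^j_{L_t-\rho_t}(x)|$. Summing over the finitely many $\varphi$, we obtain
\begin{equation}\label{eq:fluct}
D_0\,\E\,\Phi(U/D_0)\le C\big(\kappa+\W^j_t[\Theta](x)\big).
\end{equation}

Finally, apply Lemma \ref{lm:algebra} to $\Lambda$ and $\rho_t$. By \eqref{eq:fluct}, the expectation of its right side is at most
\[
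C\,\frac{\kappa+\W^j_t[\Theta](x)}{D_0}+C\,\Phi\Big(\frac\Upsilon{D_0}\Big).
\]
By \eqref{eq:mean}, the mean of its linear term is at most $C(\kappa+\W^j_t[|J|](x)+\Upsilon)/D_0$ in norm. Both claims follow, since their left sides are bounded.
\end{proof}

\subsection{Removing particles}
For $k\le n/2$, let $R_k=\rho^{\otimes k}\otimes\pi'$, where $\pi'$ is the law of the system \eqref{eq:particles} with $n-k$ particles and the same $h$ and $\varepsilon$. Put
\[
e(t)=\sum_j\E_\pi\,\mathcal E_j(t,X^{1,j}_t,L_t).
\]
Note that $\|\Theta_t\|=\E_\pi|\gamma^1_t|^2\le m\,e(t)$.

\begin{lemma}\label{lm:cavity}
For $k\le n/2$ and $t\le T$, we have $\ent(\pi[t]\,\|\,R_k[t])\le Ck\int_0^te(s)\,ds$.
\end{lemma}
\begin{proof}
For $S\subset\{1,\dots,n\}$, let $L^S$ be the empirical measure of the particles outside $S$. By Girsanov's formula, it suffices to prove that for $S=\{1,\dots,k\}$ and each $s$ and $j$,
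\[
\E_\pi\sum_{\ell=1}^n\big|\hat b_j(X^{\ell,j}_s,L_s)-\hat b_j(X^{\ell,j}_s,L^S_s)\big|^2\le Ck\,e(s).
\]
By exchangeability, we may take $S$ to be a uniform $k$-subset, independent of the particles.

Fix the configuration and a point $x$. Write $K_i=K_h(x-X^{i,j}_s)$, $D=D^j_{L_s}(x)$ and $D^S=D^j_{L^S_s}(x)$, and define $N$ and $N^S$ in the same way. Then $D^S-D=(n-k)^{-1}\sum_{i\in S}(D-K_i)$, and similarly for $N^S-N$. Sampling without replacement has smaller variance than sampling with replacement, so
\[
\E_S\big[|N^S-N|^2+|D^S-D|^2\big]\le\frac{Ck}{n^3}\sum_iK_i^2\le\frac{Ck}n\,D\,(D\wedge\kappa).
\]
If $D>0$, then \eqref{eq:quotient}, applied with the denominators $D\vee\varepsilon$ and $D^S\vee\varepsilon$, gives
\[
\E_S\big|\hat b_j(x,L_s)-\hat b_j(x,L^S_s)\big|^2\le\frac{Ck}n\Big(1\wedge\frac\kappa D\Big).
\]
If $D=0$, both estimators vanish. Now take $x=X^{\ell,j}_s$ and sum over $\ell$.
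\end{proof}

\begin{lemma}\label{lm:L1}
We have $\int_0^T\big(e(t)+\|J_t\|\big)\,dt\le C\theta$.
\end{lemma}
\begin{proof}
The integrand is bounded, so we may assume $\kappa\le1/2$. Then $n\ge2$. Let $\bar\pi$ be the product of $\rho$ with the $\pi$-law of particles $2,\dots,n$. By data processing, $\hel(\bar\pi[t],R_1[t])\le\hel(\pi[t],R_1[t])$. The triangle inequality and Lemma \ref{lm:cavity} therefore give
\begin{equation}\label{eq:decouple}
\hel^2(\pi[t],\bar\pi[t])\le C\int_0^te(s)\,ds.
\end{equation}

Under $\bar\pi$, given that the first particle is at $y$ at time $t$, the empirical measure has the law of $L_t+\frac1n(\delta_y-\delta_{X^1_t})$ under $\pi$. Lemma \ref{lm:local} applies to this measure with $x=y^j$ and $\Upsilon=0$, provided $y^j\notin\B^j_t$. Define $\bar e$ like $e$, with $\bar\pi$ in place of $\pi$. Integrating over $y\sim\rho_t$ and using \eqref{eq:wL1}, we find
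\[
\bar e(t)\le C\Big(\kappa^r+\bb_t+\int_0^t\frac{e(s)}{\sqrt{t-s}}\,ds\Big).
\]
By \eqref{eq:hel} and \eqref{eq:decouple}, $e(t)\le2\bar e(t)+C\int_0^te$. Hence \eqref{eq:gronwall} gives $\int_0^T(e+\bar e)\le C\theta$.

Next, $\|J_t\|$ is the supremum of $\E_\pi[\gamma^1_t\cdot\zeta(X^1_t)]$ over vector fields with $|\zeta|\le1$. By \eqref{eq:hel} and \eqref{eq:decouple}, replacing $\pi$ by $\bar\pi$ changes this expectation by at most
\[
C\sqrt\theta\,\big(e(t)+\bar e(t)\big)^{1/2}\le C\big(\theta+e(t)+\bar e(t)\big).
\]
Under $\bar\pi$ we use the second bound of Lemma \ref{lm:local}, together with \eqref{eq:wL1}. This gives
\[
\|J_t\|\le C\Big(\theta+\bb_t+e(t)+\bar e(t)+\int_0^t\frac{e(s)+\|J_s\|}{\sqrt{t-s}}\,ds\Big),
\]
and \eqref{eq:gronwall} concludes the proof.
\end{proof}

\subsection{A maximal inequality}
By Lemma \ref{lm:L1} and \eqref{eq:wL1}, the function $w^j[\Theta+|J|]$ is small in $L^1$. Stochastic integrals require its $L^2$ norm in time along a trajectory. The next lemma shows that this norm is almost as small.

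\begin{lemma}\label{lm:maximal}
Let $\kappa\le\vartheta$. Let $(\nu_s)$ be a measurable family of positive measures with $\int_0^T\|\nu_s\|\,ds\le C\vartheta$ and $\sup_s\int(1+|y|)^q\,d\nu_s\le C_q$ for every $q$. Then
\[
\E_\rho\bigg[\Big(\int_0^Tw^j_t[\nu](X^j_t)^2\,dt\Big)^{1/2}\bigg]\le C\vartheta^r.
\]
\end{lemma}
\begin{proof}
We may assume $\vartheta\le1/2$. Fix a small $\eta>0$, on which constants may depend. Split $[0,T]$ into at most $C\vartheta^{-\eta}$ intervals of length at most $\vartheta^\eta$, and let $I=[t_0,t_1]$ be one of them. The functional
\[
[g]=\E_\rho\bigg[\Big(\int_I\big(1\wedge g_t(X^j_t)\big)^2dt\Big)^{1/2}\bigg]
\]
is subadditive on nonnegative functions. Call $g$ \emph{negligible} if $\int_I\int g\,dx\,dt\le C\vartheta^2$. In that case $[g/\rho^j]\le C\vartheta$, by Jensen's inequality. Call a subset of $I\times\R^d$ negligible if $\rho^j$ times its indicator is negligible. Let $G_t$ be the heat semigroup generated by $\sigma^2\Delta$ on $\R^d$.

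\emph{Step 1: comparison with Brownian motion.}
Let $s\in I$, and let $\alpha$ be a measure whose mass and moments are bounded by constants. Let $\mathsf P$ and $\mathsf W$ be the path measures on $[s,t_1]$ started from $\alpha$, with drifts $f$ and $0$ respectively. We claim that
\begin{equation}\label{eq:compare}
\|(\mathsf P-2\mathsf W)^+\|+\|(\mathsf W-2\mathsf P)^+\|\le C\vartheta^3.
\end{equation}
Under either measure, $\log(d\mathsf P/d\mathsf W)$ is a martingale plus or minus half its bracket. The bracket is at most $C\vartheta^\eta(1+\sup_t|X_t|^2)$. By the Burkholder--Davis--Gundy and Markov inequalities, the set $\{|\log(d\mathsf P/d\mathsf W)|>\log2\}$ has mass at most $C_q\vartheta^{\eta q}$ under both measures, for every $q$. This proves \eqref{eq:compare}.

\emph{Step 2: the numerator.}
The part of $\W^j_t[\nu]$ coming from $s>t-\vartheta^4$ is negligible. By the moment bounds on $\xi$, the kernel $\Gamma_{s,t}$ is at most $\vartheta^{-\eta}P_{s,t}$ plus a kernel of mass $C\vartheta^2$.

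Put $s'=s\vee t_0$, and let $\lambda_s$ be the probability measure on $\R^d$ proportional to $K_h\star(\nu_sP_{s,s'})^j$. Apply \eqref{eq:compare} from time $s'$, with $\alpha=\nu_sP_{s,s'}$. Since $G_t$ commutes with convolution, we obtain, up to a negligible function,
\begin{equation}\label{eq:numerator}
\W^j_t[\nu]\le2\vartheta^{-\eta}\int_0^t\one_{\{t-s\ge\vartheta^4\}}(t-s)^{-1/2}\,\|\nu_s\|\,G_{t-s'}\lambda_s\,ds,\qquad t\in I.
\end{equation}
Let $\lambda_*$ be the uniform law on the ball of radius $\vartheta^{-\eta}+1$. Then
\begin{equation}\label{eq:constant}
\kappa\le C\vartheta^{1-d\eta}\,G_{t-t_0}\lambda_*(x)\qquad\text{for }|x|\le\vartheta^{-\eta},\ t\in I.
\end{equation}

\emph{Step 3: the denominator.}
Let $q_t=G_{t-t_0}\rho^j_{t_0}$. The following four sets are negligible:
\[
\{t<t_0+\vartheta^4\},\qquad\{|x|>\vartheta^{-\eta}\},\qquad\{\rho^j_t<\vartheta^3\},\qquad\{q_t>4\rho^j_t\}.
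\]
For the second, use the moments of $\rho$. For the third, use \eqref{eq:tail} with exponent $2/3$. On the fourth we have $2\rho^j_t\le(q_t-2\rho^j_t)^+$, so \eqref{eq:compare} applies. Let $\mathcal O$ be the complement of the union of these sets.

For $s\in I$ and a probability measure $\lambda$ on $\R^d$, define
\[
S(s,\lambda)=\vartheta^{-2d-3}\wedge\sup_{s<t\le t_1}\frac{G_{t-s}\lambda(X^j_t)}{q_t(X^j_t)}.
\]
When $t-s\ge\vartheta^4$ we have $G_{t-s}\lambda\le C\vartheta^{-2d}$. Therefore
\begin{equation}\label{eq:ratio}
\frac{G_{t-s}\lambda(X^j_t)}{\rho^j_t(X^j_t)}\le C\,S(s,\lambda)\qquad\text{if }t-s\ge\vartheta^4\text{ and }(t,X^j_t)\in\mathcal O.
\end{equation}

Now let $\mathsf W$ start from $\rho_{t_0}$ at time $t_0$. Under $\mathsf W$, the process $X^j$ is a Brownian motion with marginals $q_t$. By Bayes' formula, for $s<u<t$,
\[
\E_{\mathsf W}\Big[\frac{G_{u-s}\lambda}{q_u}(X^j_u)\,\Big|\,X^j_t\Big]=\frac{G_{t-u}G_{u-s}\lambda}{q_t}(X^j_t)=\frac{G_{t-s}\lambda}{q_t}(X^j_t).
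\]
By the Markov property, the ratio is thus a nonnegative reverse martingale of mean one. Doob's inequality gives $\mathsf W(S(s,\lambda)>z)\le1/z$, and so
\[
\E_{\mathsf W}\,S(s,\lambda)\le C\log(1/\vartheta).
\]

\emph{Step 4: conclusion.}
Discard the negligible terms and sets, at a cost of $C\vartheta$. The random variable in the definition of $[\,\cdot\,]$ is at most one. By \eqref{eq:compare}, we may thus replace $\rho$ by $2\mathsf W$ at a further cost of $C\vartheta^3$. Combine \eqref{eq:numerator}--\eqref{eq:ratio} with Minkowski's inequality in $s$, and use $\int_{\vartheta^4}^Tu^{-1}du\le C\log(1/\vartheta)$. The result is
\begin{align*}
\big[w^j[\nu]\big]&\le C\vartheta+C\,\E_{\mathsf W}\Big[\vartheta^{1-d\eta}S(t_0,\lambda_*)+\vartheta^{-\eta}\sqrt{\log(1/\vartheta)}\int_0^{t_1}\|\nu_s\|\,S(s',\lambda_s)\,ds\Big]\\
&\le C\vartheta^{1-(d+1)\eta}.
\end{align*}
Sum over the intervals and choose $\eta=(1-r)/(d+2)$.
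\end{proof}

\subsection{Expansion of the likelihood ratio}
Let $k\le n/2$ and $R=R_k$. Let $\mathcal G$ be the $\sigma$-field generated by the first $k$ trajectories, and let $\bar\gamma^i_t=\E_R[\gamma^i_t\mid\mathcal G]$. Since $R$ is a product measure, $\bar\gamma^i_t$ is obtained by integrating out the last $n-k$ particles. In particular it is adapted.

\begin{lemma}\label{lm:expansion}
We have
\[
\|\pi^k-\rho^{\otimes k}\|_\TV\le C\bigg(\ent(\pi\,\|\,R)+\sum_{i\le k}\E_R\int_0^T|\gamma^i_t|^2dt+\E_R\Big[\Big(\sum_{i\le k}\int_0^T|\bar\gamma^i_t|^2dt\Big)^{1/2}\Big]\bigg).
\]
\end{lemma}
\begin{proof}
All expectations are taken under $R$, and $W^\ell$ denotes the Brownian motion driving particle $\ell$ under $R$. Write $H=\ent(\pi\,\|\,R)$. The density process $Z$ of $\pi$ with respect to $R$ is the stochastic exponential of $M=M'+M''$. Here
\[
M'=\frac1{\sqrt2\sigma}\sum_{i\le k}\int\gamma^i\cdot dW^i,
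\]
and $M''$ is a sum of integrals of bounded processes against the $W^\ell$ with $\ell>k$. By It\^o's formula,
\[
\sqrt Z=1+S-A,\qquad S=\frac12\int\sqrt Z\,dM,\qquad A=\frac18\int\sqrt Z\,d\langle M\rangle.
\]
We have
\[
\E S_T^2=\tfrac14\E_\pi\langle M\rangle_T=H/2,\qquad2\E A_T=\E(\sqrt{Z_T}-1)^2\le H.
\]
It follows that $\E A_T^2\le CH$. Since $A$ is increasing, Doob's inequality gives $\E\sup_t(\sqrt{Z_t}-1)^2\le CH$. Now write
\[
Z_T-1=(\sqrt{Z_T}-1)^2-2A_T+\int_0^T(\sqrt Z-1)\,dM'+\int_0^T\sqrt Z\,dM''+M'_T.
\]
The distance that we want to bound equals $\E|\E[Z_T-1\mid\mathcal G]|$. We treat the five terms in turn.

The first two terms have $L^1$ norm at most $H$ each. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, the third has $L^1$ norm at most
\[
C\big(H\,\E\langle M'\rangle_T\big)^{1/2}\le C\big(H+\E\langle M'\rangle_T\big).
\]
The fourth has conditional mean zero given $\mathcal G$. Indeed, the $W^\ell$ with $\ell>k$ remain Brownian motions when $\mathcal G$ is added to the filtration. Finally, the stochastic Fubini theorem gives
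\[
\E[M'_T\mid\mathcal G]=\frac1{\sqrt2\sigma}\sum_{i\le k}\int_0^T\bar\gamma^i\cdot dW^i,
\]
and one more use of the Burkholder--Davis--Gundy inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:variance}]
Girsanov's formula and Lemma \ref{lm:L1} give $\ent(\pi\,\|\,\rho^{\otimes n})\le Cn\int_0^Te\le Cn\theta$.

For the second bound we may assume $k\kappa\le1/2$. Since $\kappa\ge1/n$, this implies $k\le n/2$. Lemmas \ref{lm:cavity} and \ref{lm:L1} give $\ent(\pi\,\|\,R)\le Ck\theta$.

Under $R$, the last $n-k$ particles form a system \eqref{eq:particles} whose parameter $\kappa'$ lies in $[\kappa,2\kappa]$. Its intermediate problem is still \eqref{eq:intermediate}. Let $L',\Theta',J'$ be the objects associated with this system, and put $\nu=\Theta'+|J'|$. By Lemma \ref{lm:L1}, $\int_0^T\|\nu_s\|\,ds\le C\theta$. We have
\[
L_t-\rho_t=\frac{n-k}n(L'_t-\rho_t)+\chi,\qquad\chi=\frac1n\sum_{\ell\le k}(\delta_{X^\ell_t}-\rho_t).
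\]

Fix $i\le k$ and $j$, and let $x=X^{i,j}_t$ and $D_0=D^j_{\rho_t}(x)$. The term $\ell=i$ contributes at most $C\kappa$ to $|N^j_\chi(x)|+|D^j_\chi(x)|$. Let $\Upsilon$ be the same quantity computed from the sum over $\ell\ne i$. Given $X^i$, these remaining terms are independent and centered, so
\[
\E_R[\Upsilon^2\mid X^i]\le Ckn^{-2}\|K_h\|_\infty D_0\le Ck\kappa^2D_0.
\]
Set $v^{i,j}_t=1$ if $x\in\B^j_t$, and $v^{i,j}_t=1\wedge(\Upsilon/D_0)$ otherwise. By \eqref{eq:tail},
\begin{equation}\label{eq:v}
\E_R\int_0^T(v^{i,j}_t)^2dt\le\bb+C(k\kappa^2)^r\le C\theta.
\end{equation}

Apply Lemma \ref{lm:local} to the smaller system, conditionally on $\mathcal G$. With $w^{i,j}_t=w^j_t[\nu](X^{i,j}_t)$, it gives
\[
\E_R\big[|\gamma^i_t|^2\mid\mathcal G\big]\le C\sum_j\big(w^{i,j}_t+(v^{i,j}_t)^2\big),\qquad|\bar\gamma^i_t|\le C\sum_j\big(w^{i,j}_t+v^{i,j}_t\big).
\]
By \eqref{eq:wL1} and \eqref{eq:v}, the second term in Lemma \ref{lm:expansion} is at most $Ck\theta$. The third term is at most
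\[
C\sum_{i,j}\E_R\Big[\Big(\int_0^T(w^{i,j}_t)^2dt\Big)^{1/2}\Big]+C\Big(\sum_{i,j}\E_R\int_0^T(v^{i,j}_t)^2dt\Big)^{1/2}.
\]
By Lemma \ref{lm:maximal} with $\vartheta=\theta$, and by \eqref{eq:v}, this is at most $C(k\theta^r+\sqrt{k\bb}+k\kappa^r)$. Since $\kappa^r\le\theta\le C\theta^r$, the proposition follows.
\end{proof}

\section{Intermediate Problem to McKean--Vlasov Equation}\label{sec:bias}
Write $\star_j$ for convolution in the $j$-th block. The regularity of $\mu$ enters only through the quantity
\[
\omega^2=\sum_j\int_0^T\hel^2(\mu_t\star_jK_h,\mu_t)\,dt.
\]
The following estimate is proved in Section \ref{sec:regularity}.

\begin{lemma}\label{lm:omega}
Under the assumptions of Theorem \ref{th:main}, $\omega\le Ch$. Under those of Remark \ref{rk:rough}, $\omega\le C\sqrt h$.
\end{lemma}

\begin{proposition}[Bias Bound]\label{pr:bias}
Under the assumptions of Proposition \ref{pr:variance}, $\ent(\rho\,\|\,\mu)+\bb\le C\omega^2$.
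\end{proposition}
\begin{proof}
Let $\bar b_j(t,x)=\E_\mu[b_j(X_t)\mid X^j_t=x]$. Fix $t$ and $j$, and set
\[
\tilde\rho=\rho_t\star_jK_h,\qquad D=D^j_{\rho_t},\qquad\delta(x)^2=\int\big(\sqrt{\tilde\rho}-\sqrt{\mu_t}\big)^2(x,y^{-j})\,dy^{-j}.
\]
The $j$-th marginal of $\tilde\rho$ is $D$, and $N^j_{\rho_t}=\int b_j\tilde\rho\,dy^{-j}$. Outside $\B^j_t$, inequality \eqref{eq:quotient} and Cauchy--Schwarz give
\[
D|a_j-\bar b_j|\le2\beta\int|\tilde\rho-\mu_t|\,dy^{-j}\le2\beta\,\delta\,\big(2\sqrt D+\delta\big).
\]
Since $|a_j-\bar b_j|\le2\beta$, it follows that $\rho^j_t|a_j-\bar b_j|^2\le2D|a_j-\bar b_j|^2\le C\delta^2$ there.

On $\B^j_t$ we have $\rho^j_t\le C\big((\rho^j_t)^{1/2}-D^{1/2}\big)^2$. Combining the two regions,
\begin{align*}
\int|a_j-\bar b_j|^2d\rho^j_t+\rho^j_t(\B^j_t)&\le C\hel^2(\tilde\rho,\mu_t)+C\hel^2(\tilde\rho,\rho_t)\\
&\le C\hel^2(\rho_t,\mu_t)+C\hel^2(\mu_t\star_jK_h,\mu_t).
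\end{align*}
The last step uses the triangle and data processing inequalities. Girsanov's formula now yields
\[
\ent(\rho[t]\,\|\,\mu[t])+\int_0^t\bb_s\,ds\le C\omega^2+C\int_0^t\ent(\rho[s]\,\|\,\mu[s])\,ds,
\]
and Gronwall's lemma gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:omega} and Proposition \ref{pr:bias}, $\ent(\rho\,\|\,\mu)+\bb\le Ch^2$. Hence $\theta\le\kappa^r+Ch^2$.

The drift of particle $\ell$ differs from that of \eqref{eq:MKV} by $\gamma^\ell_t+\sum_j(a_j-\bar b_j)(t,X^{\ell,j}_t)$. Apply the second inequality in \eqref{eq:hel} to the square of the last sum. This gives
\[
\ent(\pi\,\|\,\mu^{\otimes n})\le2\ent(\pi\,\|\,\rho^{\otimes n})+Cn\big(\ent(\rho\,\|\,\mu)+\ent(\pi^1\,\|\,\rho)\big).
\]
For an exchangeable law and a product reference measure, the entropy of the $k$-marginal is at most $2k/n$ times the full entropy. Together with Proposition \ref{pr:variance}, this proves \eqref{eq:mainH}.

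If $h^2\ge\kappa^r$, then \eqref{eq:mainH} and Pinsker's inequality bound the total variation by $C\sqrt k\,h$. Otherwise $\theta\le C\kappa^r$, and Propositions \ref{pr:variance} and \ref{pr:bias} give
\[
\|\pi^k-\mu^{\otimes k}\|_\TV\le\|\pi^k-\rho^{\otimes k}\|_\TV+\sqrt{2k\,\ent(\rho\,\|\,\mu)}\le C\big(k\kappa^{r^2}+\sqrt k\,h\big).
\]
Since $r\in(0,1)$ is arbitrary, this proves \eqref{eq:mainTV}. For Remark \ref{rk:rough}, use the bound $\omega\le C\sqrt h$ instead.
\end{proof}

\section{Regularity Estimates and Proof of Lemma \ref{lm:omega}}\label{sec:regularity}
In this section $f=V+\bar b$ is the drift of \eqref{eq:MKV}, where $\bar b=\sum_j\bar b_j$.

\subsection{Mollification and energy estimates}
Let $\psi$ be the probability density on $\R^{dm}$ proportional to $\exp(-\sqrt{1+|x|^2})$. Let $\Xi$ have law $\psi$ and be independent of $X$. For $\lambda\in(0,1]$, let $\psi_\lambda$ be the density of $\lambda\Xi$. Then $u_t=\mu_t\star\psi_\lambda$ solves
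\[
\partial_tu=-\operatorname{div}(ug)+\sigma^2\Delta u,\qquad g_t(x)=\frac{(f_t\mu_t)\star\psi_\lambda(x)}{u_t(x)}=\E[f_t(X_t)\mid X_t+\lambda\Xi=x].
\]
For fixed $\lambda$, the function $u$ is smooth in space and absolutely continuous in time. Moreover $|\log u|\le C_\lambda(1+|x|)$, and for every $l$,
\[
|\nabla^lu|\le C_{l,\lambda}\,u,\qquad|\nabla^l(ug)|\le C_{l,\lambda}\,(|f|\mu)\star\psi_\lambda.
\]
These bounds and the moments of $\mu$ justify the differentiations and integrations by parts below. From here on, constants do not depend on $\lambda$.

First,
\[
\frac d{dt}\int u\log u=-\sigma^2I(u)+\int g\cdot\nabla u\le-\frac{\sigma^2}2I(u)+\frac1{2\sigma^2}\E|f_t(X_t)|^2.
\]
By convexity, the initial entropy is at most $\int\mu_0\log\mu_0$. Under Assumption R this is finite, by the logarithmic Sobolev inequality. The final entropy is bounded below in terms of the second moment. Using also the lower semicontinuity of $I$, we get
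\begin{equation}\label{eq:fisher}
\int_0^TI(u_t)\,dt\le C,\qquad\int_0^TI(\mu_t)\,dt\le C.
\end{equation}

Now let $b$ be Lipschitz and $I(\mu_0)<\infty$. When $I(\mu_t)<\infty$, the quotient rule gives
\[
|\nabla\bar b_j(t,x)|\le C+C\,\E\big[|\nabla\log\mu_t(X_t)|\,\big|\,X^j_t=x\big].
\]
(To justify it, add a positive constant to the denominator and let that constant tend to zero.) Hence $\int|\nabla(\bar b\mu_t)|^2/\mu_t\le C(1+I(\mu_t))$.

Split $g=g^{\bar b}+g^V$ according to $f=\bar b+V$. The first part is bounded, and $u\nabla g^{\bar b}=\nabla(\bar b\mu)\star\psi_\lambda-g^{\bar b}\otimes\nabla u$. Jensen's inequality therefore gives $\int u|\nabla g^{\bar b}|^2\le C(1+I(\mu_t))$. For the second part, differentiate
\[
g^V(x)-V(x)=\frac1{u(x)}\int\big(V(y)-V(x)\big)\psi_\lambda(x-y)\,d\mu_t(y),
\]
using $|\nabla\psi_\lambda|\le\psi_\lambda/\lambda$. We find $|\nabla g^V(x)|\le C\,\E[1+|\Xi|\mid X_t+\lambda\Xi=x]$. Together with \eqref{eq:fisher}, this shows that $\int_0^T\int u|\nabla g|^2\le C$.

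The dissipation identity for Fisher information reads
\begin{align*}
\frac d{dt}I(u)&=-2\sigma^2\int u|\nabla^2\log u|^2+2\int u\,\nabla^2\log u:\nabla g\\
&\le-\sigma^2\int u|\nabla^2\log u|^2+\sigma^{-2}\int u|\nabla g|^2.
\end{align*}
Since $I(u_0)\le I(\mu_0)$, we conclude that
\begin{equation}\label{eq:hessian}
\int_0^T\!\!\int u_t|\nabla^2\log u_t|^2\,dx\,dt\le C.
\end{equation}

\subsection{Conclusion}
\begin{proof}[Proof of Lemma \ref{lm:omega}]
The Hellinger distance is continuous in $L^1$. It therefore suffices to prove the bounds for $u$, uniformly in $\lambda$.

Fix $t$ and $j$. Let $\zeta,\zeta'$ be independent with law $K_h$, viewed as shifts of the $j$-th block, and let $v=\sqrt u$. By convexity,
\[
\hel^2(u\star_jK_h,u)\le\E\|v(\cdot-\zeta)-v\|_2^2\le ChI(u).
\]
With \eqref{eq:fisher}, this proves the second claim of the lemma.

For the first claim, put $A(x)=\E u(x-\zeta)$, $B(x)=\E v(x-\zeta)$ and $w=u^{1/4}$. Since $\zeta$ is centered, Taylor's formula gives $\|B-v\|_2\le Ch\|\nabla^2v\|_2$. Write $v_1,v_2,w_1,w_2$ for the values of $v$ and $w$ at $x-\zeta$ and $x-\zeta'$. Then
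\[
0\le A-B^2=\tfrac12\E(v_1-v_2)^2\le\E\big[(w_1-w_2)^2(v_1+v_2)\big]\le2\sqrt A\,\big(\E(w_1-w_2)^4\big)^{1/2}.
\]
It follows that $(\sqrt A-B)^2\le4\E(w_1-w_2)^4$, whose integral in $x$ is at most $Ch^2\|\nabla w\|_4^4$. Hence
\[
\hel^2(u\star_jK_h,u)\le Ch^2\big(\|\nabla^2v\|_2^2+\|\nabla w\|_4^4\big)\le Ch^2\int u\big(|\nabla^2\log u|^2+|\nabla\log u|^4\big).
\]
Finally, as in \cite{LV}, the identity $\int u|\nabla\log u|^4=-\int u\operatorname{div}(|\nabla\log u|^2\nabla\log u)$ and Cauchy--Schwarz give $\int u|\nabla\log u|^4\le C\int u|\nabla^2\log u|^2$. Integrate in time and use \eqref{eq:hessian}.
\end{proof}

\section{Lower Bounds and Proof of Theorem \ref{th:lower}}\label{sec:lower}
\subsection{The example}
Write $X=(Y,Z,O)\in(\R^d)^3$. Let $p$ be the probability density on $\R^d$ proportional to $\exp(-(1+|x|^2)^{1/4})$, and set
\[
\mu_0(y,z,o)=p(y)p(z)p(o)\big(1+\tfrac12\sin y_1\sin z_1\big),\qquad\phi(z)=\tfrac12(1+\sin z_1).
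\]
Take $V=0$ and $b_2=b_3=0$. Let $b_1$ equal $\phi(z)$ in the coordinate $o_1$, and zero in all other coordinates. The density $\mu_0$ is positive and bounded and has all moments, and $\log\mu_0$ has bounded first and second derivatives. This gives our Assumption R, and also the one in \cite{Arnese}.

Under both $\pi$ and $\mu^{\otimes n}$, the pairs $(Y^\ell,Z^\ell)$ are i.i.d.\ Brownian motions. The density of $Y_t$ is $p_t=G_tp$, where $G_t$ is again the heat semigroup. Moreover
\[
\bar\phi_t(y):=\E[\phi(Z_t)\mid Y_t=y]=\frac12+c_t\frac{G_t(p\sin y_1)(y)}{p_t(y)},\qquad c_t=\frac{e^{-\sigma^2t}}4\int p(z)\sin^2z_1\,dz.
\]
Thus $\bar\phi_t$ is smooth and nonconstant, with values in $[1/4,3/4]$. Let $\hat\phi^i_t$ be the drift of $O^i_1$ in the particle system, and let $\Delta^i_t=\hat\phi^i_t-\bar\phi_t(Y^i_t)$. Then $|\Delta^i_t|\le1$.

Let $\chi^i_t$, for $i\le k$, be real weights that depend on the paths $(Y^\ell,Z^\ell)_{\ell\le k}$. Suppose that $\Sigma=\sum_i\int_0^T(\chi^i_t)^2dt$ is bounded by a constant. For $\lambda\in(0,1]$, define
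\[
F=e^{\lambda^2\sigma^2\Sigma}\sin\Big(\lambda\sum_{i\le k}\int_0^T\chi^i_t\,\big(dO^i_{t,1}-\bar\phi_t(Y^i_t)\,dt\big)\Big),\qquad S=\sum_{i\le k}\int_0^T\chi^i_t\Delta^i_t\,dt.
\]
The function $F$ is bounded and depends only on the first $k$ trajectories. Given all the $(Y^\ell,Z^\ell)$, the sum inside the sine is Gaussian with variance $2\sigma^2\Sigma$. Its mean is $0$ under $\mu^{\otimes n}$ and $S$ under $\pi$. Hence $\E_{\mu^{\otimes n}}F=0$ and $\E_\pi F=\E\sin(\lambda S)$, so
\begin{equation}\label{eq:test}
C\|\pi^k-\mu^{\otimes k}\|_\TV\ge|\E_\pi F|\ge\lambda|\E S|-\lambda^2\,\E S^2.
\end{equation}

\subsection{Isolated particles}
For a radius $R$, consider the events
\[
A_i=\Big\{|Y^i_0|\ge R,\ \sup_{t\le T}|Y^i_t-Y^i_0|\le1,\ \sup_{t\le T}\phi(Z^i_t)\le\tfrac18\Big\}.
\]
Their common probability $\alpha$ is continuous in $R$, tends to zero as $R\to\infty$, and satisfies $\alpha\ge c\,\P(|Y_0|\ge R)$.

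Since $K(0)>0$, the denominator of $\hat\phi^i_t$ is at least $\varepsilon\vee(K_h(0)/n)\ge c\kappa$. Therefore
\[
\hat\phi^i_t\le\phi(Z^i_t)+\Pi^i_t,\qquad\Pi^i_t=\frac C{\kappa n}\sum_{\ell\ne i}K_h(Y^i_t-Y^\ell_t).
\]
As $|\nabla\log p|\le1$ and $K$ has an exponential moment, $K_h\star p_t\le Cp$. So on $A_i$ we have $\E[\Pi^i_t\mid Y^i,Z^i]\le Cp(Y^i_0)/\kappa$.

Let $\bar\kappa=\kappa\wedge1$, and let $R_0$ be the radius at which $p=\delta\bar\kappa$. Choose the constant $\delta$ so small that $R_0\ge1$ and that the last conditional expectation is at most $1/32$ whenever $R\ge R_0$. We have $\sqrt{R_0}\ge c\log(e/\bar\kappa)$, and $p\ge c\bar\kappa$ on the shell $R_0\le|y|\le R_0+\sqrt{R_0}$. Thus $\alpha\ge c\bar\kappa\log(e/\bar\kappa)$ at $R=R_0$. If $k\alpha>1/2$ at this radius, increase $R$ until $k\alpha=1/2$. In either case,
\[
c\min\{1,k\kappa\log(e+1/\kappa)\}\le k\alpha\le\tfrac12.
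\]

Take $\chi^i=\one_{B_i}$, where $B_i=A_i\setminus\bigcup_{\ell\le k,\,\ell\ne i}A_\ell$. These events are disjoint, and $\P(B_i)\ge\alpha/2$. Hence $\Sigma\le T$ and $\E S^2\le T^2k\alpha$. Moreover
\[
\E[\one_{B_i}\Delta^i_t]\le-\tfrac18\P(B_i)+\E[\one_{A_i}\Pi^i_t]\le-\alpha/32.
\]
With $\lambda$ a small constant, \eqref{eq:test} gives $|\E_\pi F|\ge ck\alpha$. Therefore
\begin{equation}\label{eq:lowtail}
\|\pi^k-\mu^{\otimes k}\|_\TV\ge c\min\{1,k\kappa\log(e+1/\kappa)\}.
\end{equation}
When $k=1$, the function $F$ vanishes outside $A_1$, so $\E F^2\le C\alpha$ under both laws. By \eqref{eq:hel},
\begin{equation}\label{eq:lowH}
\ent(\pi^1\,\|\,\mu)\ge\hel^2(\pi^1,\mu)\ge c\alpha\ge c\bar\kappa.
\end{equation}

\subsection{Smoothing bias}
Put $\tilde p_t=K_h\star p_t$ and $\phi^h_t=K_h\star(p_t\bar\phi_t)/\tilde p_t$, and take $\chi^i_t=k^{-1/2}(\bar\phi_t\tilde p_t)(Y^i_t)$.

Given $Y^i_t=y$, the numerator and denominator of $\hat\phi^i_t$ differ from those of $\phi^h_t(y)$ by two terms. One is bounded by $C\kappa$, and the other is centered with variance at most $C\kappa\tilde p_t(y)$. Lemma \ref{lm:algebra} therefore gives
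\[
\big|\E[\hat\phi^i_t-\phi^h_t(y)\mid Y^i_t=y]\big|+\E\big[|\hat\phi^i_t-\phi^h_t(y)|^2\mid Y^i_t=y\big]\le C\kappa/\tilde p_t(y).
\]
The functions $p_t$ and $p_t\bar\phi_t$ have bounded second derivatives, so $\tilde p_t|\phi^h_t-\bar\phi_t|\le Ch$. It follows that $\E S^2\le Ck(h^2+\kappa)$. Using that $K$ is even, we also get
\begin{gather*}
\E S=-\sqrt k\,\big(\tfrac12h\,\mathcal D(h)+O(\kappa)\big),\\
\mathcal D(h)=\int_0^T\!\!\iint p_t(y)\,p_t(y+\sqrt hz)\,\frac{\big(\bar\phi_t(y+\sqrt hz)-\bar\phi_t(y)\big)^2}h\,K(z)\,dz\,dy\,dt.
\end{gather*}

Extend $\mathcal D$ to $h=0$ by replacing the squared difference quotient with $(z\cdot\nabla\bar\phi_t(y))^2$. By Fatou's lemma, $\mathcal D$ is lower semicontinuous on $[0,1]$. It is also positive there. Indeed, a continuous function that is invariant under a set of translations of positive measure is constant, and so is a function whose derivative vanishes along such a set of directions. Hence $\mathcal D\ge c$.

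Suppose first that $\sqrt k\,h\le1$. With $\lambda$ a small constant, \eqref{eq:test} gives
\[
\|\pi^k-\mu^{\otimes k}\|_\TV\ge c\sqrt k\,h-Ck\kappa.
\]
By \eqref{eq:lowtail}, the distance is also at least $c\min\{1,k\kappa\}$. Combining the two bounds, it is at least $c\sqrt k\,h$.

If $\sqrt k\,h>1$, apply this bound to the first $\lfloor h^{-2}\rfloor$ particles. In all cases the distance is at least $c\min\{1,\sqrt k\,h\}$. Together with \eqref{eq:lowtail}, this proves the first claim of Theorem \ref{th:lower}. The second follows from Pinsker's inequality and \eqref{eq:lowH}.\qed

\appendix
\section{Gradient Estimate and Well-Posedness}\label{app}
An SDE with noise $\sqrt2\sigma\,dW$ whose drift is Lipschitz plus bounded Borel is weakly well posed, by Girsanov's theorem, and its time marginals have densities. This covers \eqref{eq:particles} and all the linear equations used above.

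\begin{proof}[Proof of Lemma \ref{lm:linear}]
Let $a=f-V$, and let $P^0_\tau$ be the semigroup with drift $V$. The Bismut--Elworthy--Li formula \cite{EL} and H\"older's inequality give, for every $p>1$ and $\tau\le T$,
\[
|\nabla P^0_\tau\varphi|\le C_p\,\tau^{-1/2}\big(P^0_\tau|\varphi|^p\big)^{1/p}.
\]
The constant depends on $V$ only through its Lipschitz constant, so the estimate extends from smooth to Lipschitz $V$ by approximation.

Define $u^0_s=P^0_{t-s}\varphi$ and $u^{l+1}_s=\int_s^tP^0_{v-s}(a_v\cdot\nabla u^l_v)\,dv$. By the semigroup property and induction,
\[
|\nabla u^l_s|\le\frac{C_p^{l+1}(t-s)^{(l-1)/2}}{\sqrt{l!}}\big(P^0_{t-s}|\varphi|^p\big)^{1/p}.
\]
So $u=\sum_lu^l$ is bounded, is $C^1$ in space for $s<t$, and solves $\partial_su+\sigma^2\Delta u+f\cdot\nabla u=0$ in distributions. By interior parabolic regularity, it belongs to $W^{1,2}_{q,\mathrm{loc}}$ for all finite $q$. The It\^o--Krylov formula \cite{Krylov} gives the stated expansion for $u_s(X_s)$ on $[0,t)$.

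As $s\uparrow t$, we have $u_s-u^0_s\to0$ uniformly. Also $u^0_s(X_s)\to\varphi(X_t)$ almost surely under the law with drift $V$, by martingale convergence, and hence under every equivalent law. Thus $u_s=\varphi_s$, and the expansion holds on $[0,t]$.

Girsanov's theorem and H\"older's inequality give $P^0_{t-s}|\varphi|^p\le C_p(P_{s,t}|\varphi|^{p^2})^{1/p}$. Hence the linear map $\varphi\mapsto\sqrt{t-s}\,\nabla\varphi_s(y)$ is bounded on $L^p(P_{s,t}(y,\cdot))$ for every $p>1$, uniformly in $s,t,y$. It is therefore represented by a vector-valued density $\xi^0_{s,t}(y,\cdot)$ whose moments of all orders are uniformly bounded. As a Radon--Nikodym derivative of measurable kernels, $\xi^0$ may be chosen jointly measurable. Take $\xi=1+|\xi^0|^2$. The first gradient bound is then immediate, and the second follows from Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lm:wellposed}
Let the $b_j$ be bounded and Borel, let $V$ be Lipschitz, and let $\mu_0$ have a density. Then \eqref{eq:MKV} and \eqref{eq:intermediate} have weak solutions, which are unique in law.
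\end{lemma}
\begin{proof}
For a density $\nu$, let $a[\nu](y)=\sum_jN^j_\nu(y^j)/\big(D^j_\nu\vee\frac12\nu^j\big)(y^j)$. Replacing $K_h$ by a Dirac mass turns this into the sum of conditional expectations in \eqref{eq:MKV}. We can therefore treat both equations at once. By \eqref{eq:quotient},
\begin{equation}\label{eq:flux}
\int\big|a[\nu]-a[\nu']\big|\,d\nu\le C\|\nu-\nu'\|.
\end{equation}

For a measurable flow of densities $\nu=(\nu_t)$, let $\Psi(\nu)$ be the flow of marginals of the SDE with drift $V+a[\nu_t]$ and initial law $\mu_0$. Lemma \ref{lm:linear} gives
\[
\|\Psi(\nu)_t-\Psi(\nu')_t\|\le C\int_0^t(t-s)^{-1/2}\int\big|a[\nu_s]-a[\nu'_s]\big|\,d\Psi(\nu')_s\,ds.
\]
By \eqref{eq:flux}, the inner integral is at most $C\|\nu_s-\nu'_s\|+C\|\Psi(\nu')_s-\nu_s\|$.

Consider the iterates $\nu^{l+1}=\Psi(\nu^l)$. With $\nu=\nu^l$ and $\nu'=\nu^{l-1}$, the second of these two terms vanishes. The iterates are therefore Cauchy in $L^\infty([0,T];L^1)$. Taking $\nu$ equal to their limit and $\nu'=\nu^l$ shows that the limit is a fixed point of $\Psi$.

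For two fixed points, the same estimate and \eqref{eq:gronwall} show that they coincide. The marginals of any weak solution form a fixed point, and they determine its drift. Hence the law on path space is unique.
\end{proof}

\end{document}
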